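\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\W}[1]{\mathsf{W}^{#1}}
\newcommand{\Pre}[1]{\mathsf{P}^{#1}}
\newcommand{\ta}[1]{\mathsf{Ta}^{#1}}
\newcommand{\tawg}[1]{\mathsf{Ta}^{#1}_{\mathsf{wg}}}
\newcommand{\catwg}[1]{\mathsf{Cat}^{#1}_{\mathsf{wg}}}
\newcommand{\Disc}{\mathrm{Disc}}
\newcommand{\pt}{\operatorname{pt}}
\newcommand{\loc}{/\!\!\sim^n}
\newcommand{\uk}{\underline{k}}
\newcommand{\ua}{\underline{a}}

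\begin{document}

\title[Weakly globular $n$-fold categories and Tamsamani $n$-categories]{An elementary comparison of weakly globular $n$-fold categories with Tamsamani $n$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{weak $n$-categories, $n$-fold categories, multi-simplicial sets}

\begin{abstract}
Weakly globular $n$-fold categories have strict compositions, and yet they model weak $n$-categories: a theorem of Paoli states that after localization they are equivalent to Tamsamani $n$-categories. We give a short proof for all $n$. Rigidification is carried out by duplicating cells, with no use of pseudo-functors. Discretization is given by explicit limits, with no use of model structures. The comparison imports only two standard facts about quasi-categories.
\end{abstract}

\maketitle

\section{Introduction}

There are two opposite ways to present a weak $n$-category as a multi-simplicial set. In Tamsamani's model $\ta{n}$ \cite{Ta}, the cells of each dimension form a set, and composition is defined only up to equivalence. In Paoli's model $\catwg{n}$ of weakly globular $n$-fold categories, composition is strict, and the cells form a structure that is only equivalent to a set. Both lie in the category $\tawg{n}$ of weakly globular Tamsamani $n$-categories, which allows the two relaxations at once. Their comparison is the subject of the monograph \cite{P1}; see also the book \cite{P2}.

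\subsection{Main results}
We prove the four main theorems of \cite{P1}, of which Theorem~\ref{C} is the central one. The symbol $\loc$ denotes localization at the $n$-equivalences.

\begin{main}\label{A}
There is a functor $Q_n:\tawg{n}\to\catwg{n}$ with a natural $n$-equivalence $Q_nX\to X$, all of whose components $(Q_nX)_k\to X_k$ are $(n-1)$-equivalences.
\end{main}

\begin{main}\label{B}
There is a functor $\Disc_n:\catwg{n}\to\ta{n}$ such that $X$ and $\Disc_nX$ are joined by a natural zig-zag of $n$-equivalences in $\tawg{n}$. It fixes discrete objects, and it preserves $n$-equivalences and pullbacks over discrete objects.
\end{main}

\begin{main}\label{C}
$Q_n$ and $\Disc_n$ induce mutually inverse equivalences
\[
\ta{n}\loc\;\simeq\;\catwg{n}\loc .
\]
\end{main}

\begin{main}\label{D}
The localization of the category of groupoidal weakly globular $n$-fold categories is equivalent to the homotopy category of $n$-types.
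\end{main}

We take only definitions from \cite{P1}. Theorems~\ref{A}--\ref{C} use two results of Joyal on simplicial sets, stated in Section~\ref{back}. Theorem~\ref{D} then follows, as it does in \cite{P1}, from Tamsamani's theorem on $n$-groupoids.

\subsection{Relation to earlier work}
The case $n=2$ goes back to Paoli and Pronk \cite{PP}. For general $n$, the only proof we know of is Paoli's. It rigidifies by passing to a subcategory $\mathsf{LTa}^n_{\mathsf{wg}}$, then to Segalic pseudo-functors, and then strictifying. It discretizes through a further category $\mathsf{FCat}^n_{\mathsf{wg}}$. None of these intermediate structures appears here. Our $\Disc_n$ also has to be a different functor, because the formula printed in \cite{P1} violates a simplicial identity (Remark~\ref{gap}).

Our rigidification keeps one idea from Power's coherence theorem \cite{Po}, on which \cite{P1} also relies: cover the objects by a free diagram and pull back the morphisms. The new point is Proposition~\ref{criterion}, which shows that it suffices to do this once in each dimension. Lemma~\ref{ff} is a relative of Paoli's criterion for levelwise equivalences. A different rigidification theorem, with values in $n$-fold categories internal to simplicial sets, is due to Caviglia and Horel \cite{CH}.

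Our discretization adapts familiar methods of homotopy theory. The fibrant objects of Section~\ref{fibrant} are modelled on the Reedy fibrant Segal categories of Simpson \cite{Si} and Bergner \cite{Be2}. The restriction of a Segal object to its points appears in \cite{Be1}, the passage from Segal maps to inner horns in \cite{JT}, and the path object arguments in \cite{Br}. The functor $R$ of Section~\ref{disc} is a variant of the Bousfield--Kan homotopy limit \cite{BK}. See \cite{Ro} for an explicit Reedy fibrant replacement of simplicial presheaves.

\subsection{Organization of the paper}
Section~\ref{models} sets up the models and Section~\ref{rigid} constructs $Q_n$. Sections~\ref{fibrant} and~\ref{disc}, which do not depend on Section~\ref{rigid}, construct $\Disc_n$. Section~\ref{final} deduces the main theorems.

\section{The Segal-type models}\label{models}

In this section we place the three models inside a slightly larger category $\W{n}$, on which both comparison functors will be defined.

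\subsection{Multi-simplicial notation}
We view an $n$-fold simplicial set $X$ as a simplicial object $[k]\mapsto X_k$ in $(n-1)$-fold simplicial sets. It is \emph{discrete} if all its structure maps are bijections, and we then identify it with a set. A map from $X$ to a set decomposes $X$ as the coproduct of the fibres, which we call \emph{summands}. We call $X$ \emph{strict} if its Segal maps in every direction are isomorphisms, that is, if it is the multinerve of an $n$-fold category.

Categories are identified with their nerves, so a diagram $X:(\Delta^{n-1})^{op}\to\Cat$ is an $n$-fold simplicial set, with the nerve in the last direction. Taking isomorphism classes of objects levelwise gives an $(n-1)$-fold simplicial set $pX$. Suppose that $X,pX,\dots,p^{n-1}X$ are all diagrams of categories. We call them the \emph{truncations} of $X$, and we write $hX$ for the category $p^{n-1}X$ and $\pi X$ for the set $p^nX$. Such an $X$ is
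\begin{itemize}
\item \emph{rigid} if its truncations are strict;
\item \emph{groupoidal} if its truncations are diagrams of groupoids;
\item \emph{thin} if its truncations are diagrams of equivalence relations.
\end{itemize}
Sets have all three properties. Note that $X$ is thin, or groupoidal, if and only if $hX$ and all the $X_k$ are. For thin $X$ the quotient maps compose to a natural map $\gamma:X\to\pi X$. The homotopically discrete $n$-fold categories of \cite{P1} are, on unwinding their inductive definition, the objects that are both thin and rigid.

Suppose that $X_0$ is thin and put $X_0^d=\pi X_0$. For a string $\ua=(a_0,\dots,a_k)$ in $X_0^d$, let $X(\ua)$ be the fibre at $\ua$ of the map $X_k\to X_0^{k+1}\to(X_0^d)^{k+1}$. The \emph{induced Segal map} $\hat\mu_k:X_k\to X_1\times_{X_0^d}\dots\times_{X_0^d}X_1$ is the coproduct of the maps
\begin{equation}\label{segal}
X(a_0,\dots,a_k)\longrightarrow X(a_0,a_1)\times\dots\times X(a_{k-1},a_k).
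\end{equation}

\subsection{The definition of the models}

\begin{definition}\label{W}
Let $\W{0}=\Set$, with the bijections as $0$-equivalences. For $n\ge1$, let $\W{n}$ be the category of simplicial objects $X$ in $\W{n-1}$ such that
\begin{itemize}
\item[a)] $X_0$ is thin;
\item[b)] $\hat\mu_k$ is an $(n-1)$-equivalence for all $k\ge2$.
\end{itemize}
A map $f:X\to Y$ in $\W{n}$ is an \emph{$n$-equivalence}, or just an \emph{equivalence}, if $pf$ and all the maps $f(a,b):X(a,b)\to Y(fa,fb)$ are $(n-1)$-equivalences.
\end{definition}

Thus $\W{1}=\Cat$ with its usual equivalences. The following facts are carried along in the induction, and we use them without comment. Objects and equivalences of $\W{n}$ are closed under finite products, coproducts and summands, hence under fibre products over sets. The functor $p$ commutes with these operations and maps $\W{n}$ to $\W{n-1}$. Indeed, $p:\Cat\to\Set$ preserves finite products and coproducts; the objects $X(a,b)$ of a product are products; those of a coproduct come from one summand or are empty; and for $n\ge2$ the induced Segal maps of $pX$ are the maps $p\hat\mu_k$. The category $hX$ has object set $X_0^d$ and hom-sets $\pi X(a,b)$.

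\begin{definition}
The three models are the following full subcategories of $\W{n}$, all equal to $\Set$ for $n=0$.
\begin{itemize}
\item[a)] $X\in\ta{n}$ if $X_0$ is discrete and each $X_k$ is in $\ta{n-1}$.
\item[b)] $X\in\tawg{n}$ if $X_0$ is rigid and each $X_k$ is in $\tawg{n-1}$.
\item[c)] $X\in\catwg{n}$ if $X$ is rigid.
\end{itemize}
\end{definition}

These are the categories of \cite{P1}, with the same $n$-equivalences and the same groupoidal objects. For c), note that $X$ is rigid exactly when $pX$ and all $X_k$ are rigid and the Segal maps $X_k\to X_1\times_{X_0}\dots\times_{X_0}X_1$ are isomorphisms. This is the inductive form used there.

\subsection{Properties of $n$-equivalences}

\begin{lemma}\label{basic}
Let $f:X\to Y$ and $g:Y\to Z$ be maps in $\W{n}$, with $n\ge1$.
\begin{itemize}
\item[a)] $f$ is an equivalence if and only if all $f(a,b)$ are equivalences and $\pi f$ is surjective.
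\item[b)] If $g$ is an equivalence, then $f$ is one if and only if $gf$ is. A retract in $\W{n}$ of an equivalence is an equivalence.
\item[c)] If $X$ is thin, then $\gamma:X\to\pi X$ is an equivalence.
\item[d)] If $f$ is an equivalence, so is every $X(\ua)\to Y(f\ua)$. If moreover $Y$ is thin, or groupoidal, then so is $X$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear.

a) If $f$ is an equivalence, so is each $p^jf$, and hence $\pi f$ is bijective. Conversely, the two conditions pass from $f$ to $pf$, which is therefore an equivalence.

b) Apply the inductive hypothesis to $(gf)(a,b)=g(fa,fb)\circ f(a,b)$ and to $p(gf)=pg\circ pf$. If $f$ is a retract of $f'$, then $pf$ is a retract of $pf'$ and each $f(a,b)$ is a retract of some $f'(a',b')$.

c) Each $X(a,b)$ is thin, so $X(a,b)\to hX(a,b)$ is an equivalence. As $hX$ is an equivalence relation, the target is a point if $a$ and $b$ have the same class in $\pi X$, and is empty otherwise. So this map is $\gamma(a,b)$, and a) applies.

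d) By c), both $X(a)$ and $Y(fa)$ map to the point by equivalences. Longer strings are compared using \eqref{segal}. In both cases b) gives the first claim. If $Y$ is thin, so is each $Y(f\ua)$, hence each $X(\ua)$ by induction, and hence each $X_k$. The category $hX$ is equivalent to $hY$, so it is thin too. The groupoidal case is the same.
\end{proof}

\begin{lemma}\label{level}
Let $Y\in\W{n}$ and let $f:X\to Y$ be a map of simplicial objects in $\W{n-1}$ such that every $f_k$ is an equivalence. Then $X\in\W{n}$, the map $f$ is an equivalence, and $hf$ is an isomorphism.
\end{lemma}

\begin{proof}
By Lemma~\ref{basic}\,d), $X_0$ is thin, and $\pi f_0:X_0^d\to Y_0^d$ is bijective. So the maps $X(\ua)\to Y(f\ua)$ are summands of the $f_k$, and are equivalences. By Lemma~\ref{basic}\,b) the maps \eqref{segal} for $X$ are equivalences. Finally $(hf)_k=\pi f_k$ is bijective, and Lemma~\ref{basic}\,a) applies.
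\end{proof}

\section{The rigidification functor}\label{rigid}

In this section we prove Theorem~\ref{A} on the whole of $\W{n}$.

\subsection{The idea of the functor $Q_n$}
Let $X\in\W{n}$ and $1\le r\le n-1$. For $\uk\in\Delta^r$ we have $X_{\uk}\in\W{n-r}$, and the object sets of the categories $hX_{\uk}$ form an $r$-fold simplicial set
\[
O_rX:\ \uk\longmapsto (X_{\uk})_0^d .
\]
One may think of it as the diagram of $r$-cells of $X$. We show that $X$ is rigid as soon as all the $O_rX$ are strict. We then make them strict one at a time, by duplicating $r$-cells until $O_rX$ becomes a coproduct of representables.

\subsection{A criterion for rigidity}

\begin{lemma}\label{ff}
Let $f:X\to Y$ be an equivalence in $\W{n}$, $n\geq1$, such that $p^jf$ is injective for $1\le j\le n-1$. Then the functor $f_{\uk}$ is fully faithful for every $\uk\in\Delta^{n-1}$.
\end{lemma}

\begin{proof}
This is clear for $n=1$. For $n\ge2$, the map $hf$ is injective, so $X_0^d\to Y_0^d$ is injective. Hence $f_k$ sends distinct summands $X(\ua)$ into distinct summands $Y(f\ua)$. Each map $X(\ua)\to Y(f\ua)$ is an equivalence by Lemma~\ref{basic}\,d), and its truncations are restrictions of those of $f$. By induction it is levelwise fully faithful, and therefore so is $f_k$.
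\end{proof}

\begin{proposition}\label{criterion}
If $X\in\W{n}$ and $O_1X,\dots,O_{n-1}X$ are strict, then $X\in\catwg{n}$.
\end{proposition}

\begin{proof}
For $n=1$ there is nothing to prove, so let $n\ge2$. For $r\le n-2$ we have $O_r(pX)=O_rX$ and $O_r(X_k)=(O_{r+1}X)_k$. By induction, $pX$ and all $X_k$ are rigid. It remains to show that the Segal map $\mu_k$ in the factorization
\[
\hat\mu_k:\ X_k\xrightarrow{\ \mu_k\ }X_1\times_{X_0}\dots\times_{X_0}X_1\ \subset\ X_1\times_{X_0^d}\dots\times_{X_0^d}X_1
\]
is an isomorphism. For $1\le j\le n-2$, the map $p^j\hat\mu_k$ is the induced Segal map of $p^jX$, which is injective because $p^jX$ is strict. By Lemma~\ref{ff}, $\hat\mu_k$ is levelwise fully faithful, and hence so is $\mu_k$. On objects, $\mu_k$ is a Segal map of $O_{n-1}X$, which is bijective. So $\mu_k$ is an isomorphism.
\end{proof}

\subsection{The formal construction of $Q_n$}

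\begin{theorem}\label{Q}
There is a functor $Q_n:\W{n}\to\catwg{n}$ with a natural equivalence $Q_nX\to X$, all of whose components $(Q_nX)_k\to X_k$ are equivalences.
\end{theorem}

\begin{proof}
Let $A\in\W{m}$, $m\ge1$, and let $u:F\to A_0^d$ be a surjection of sets. Define
\[
(u^*A)_l=A_l\times_{(A_0^d)^{l+1}}F^{l+1}.
\]
Then $(u^*A)_0=\coprod_{x\in F}A(ux)$ is thin, with $(u^*A)_0^d=F$, and $(u^*A)(x_0,\dots,x_l)=A(ux_0,\dots,ux_l)$. So $u^*A\in\W{m}$, and $u^*A\to A$ is an equivalence by Lemma~\ref{basic}\,a). The construction is functorial in the pair $(A,u)$.

Now let $X\in\W{n}$ and $1\le r\le n-1$. Consider the canonical surjection
\[
u:\ F_rX=\coprod_{\underline{j}\in\Delta^r}\ \coprod_{x\in(O_rX)_{\underline{j}}}\Delta^r(-,\underline{j})\longrightarrow O_rX .
\]
Representables are strict, and so are their coproducts. Thus $F_rX$ is strict. Define $S_rX\to X$, naturally in $X$, by
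\[
(S_rX)_{\uk}=u_{\uk}^*X_{\uk}\qquad(\uk\in\Delta^r).
\]
Then $O_rS_rX=F_rX$. Applying Lemma~\ref{level} $r$ times shows that $S_rX\in\W{n}$, and that $(S_rX)_{\uk}\to X_{\uk}$ is an equivalence for every multi-index $\uk$ of length at most $r$. Since $\pi$ inverts equivalences, it follows that $O_sS_rX\cong O_sX$ for $s<r$.

Put $Q_n=S_{n-1}\cdots S_2S_1$. The step $S_r$ makes $O_r$ strict, and the later steps do not change $O_r$. So $Q_nX\in\catwg{n}$ by Proposition~\ref{criterion}, and the composite $Q_nX\to X$ has the stated properties.
\end{proof}

\section{Fibrant Tamsamani $n$-categories}\label{fibrant}

In this section we single out Tamsamani $n$-categories that have well-behaved path objects. They will be the values of the discretization functor.

\subsection{Simplicial background}\label{back}
Let $E$ be the nerve of the groupoid with two uniquely isomorphic objects $0$ and $1$. A class of monomorphisms of simplicial sets is \emph{saturated} if it is closed under pushouts, transfinite composites and retracts. The \emph{inner anodyne} maps form the saturated class generated by the horns $\Lambda^i[k]\subset\Delta[k]$ with $0<i<k$. A \emph{quasi-category} is a simplicial set in which these horns have fillers. We use two results of Joyal.
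\begin{itemize}
\item[(J1)] If $M\subset N$ is inner anodyne and $K\subset L$ is any inclusion, then $L\times M\cup K\times N\subset L\times N$ is inner anodyne \cite[Corollary 2.3.2.4]{Lu}.
\item[(J2)] An edge of a quasi-category that is invertible in the homotopy category extends to a map from $E$ \cite[Corollary 1.6]{Jo}.
\end{itemize}
We also need two horn decompositions of a standard kind; compare \cite{JT} and \cite{DS}.

\begin{lemma}\label{horns}\
\begin{itemize}
\item[a)] For $0<i<k$, the horn $\Lambda^i[k]$ is obtained from the union $V$ of the faces $\{0,\dots,i\}$ and $\{i,\dots,k\}$ by filling inner horns of dimension less than $k$. Hence the inclusion in $\Delta[k]$ of its spine, the union of the edges $\{j-1,j\}$, is inner anodyne.
\item[b)] For $k\ge1$, the inclusion $\Delta[k]\times\{0\}\cup\partial\Delta[k]\times E\subset\Delta[k]\times E$ is inner anodyne.
\end{itemize}
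\end{lemma}

\begin{proof}
a) The faces of $\Delta[k]$ outside $V$ are the subsets $T$ with $\min T<i<\max T$. Attach those that contain $i$ in order of increasing size, each together with $T\setminus\{i\}$. Each step fills the horn of $T$ at the inner vertex $i$, and the last step is $\Lambda^i[k]\subset\Delta[k]$. The claim on spines follows by induction on $k$.

b) List the $E$-coordinates of a simplex over each vertex of $\Delta[k]$. The missing nondegenerate simplices are then the tuples $(w_0,\dots,w_k)$ of nonempty alternating words in $0$ and $1$, not all equal to the one-letter word $0$. Let $m$ be the least index with $w_m\ne0$. Call the simplex \emph{upper} if $m<k$ and $w_m$ ends with $0$, or if $m=k$ and $w_k$ begins with $0$. Call that letter the \emph{pivot}; it is an inner vertex. Deleting the pivot is a bijection from the upper simplices to the other missing ones, and it preserves $m$.

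Attach the upper simplices, each with its pivot face, by increasing dimension and, within a dimension, by decreasing $m$. Delete a non-pivot vertex from an upper simplex of dimension $d$. The resulting face lies in the original subcomplex, or is upper, or has larger $m$, or is a degeneracy of a simplex of dimension at most $d-2$. In each case it is already present. So each step fills an inner horn.
\end{proof}

\subsection{The definition of fibrations}
Let $\Pre{0}=\Set$, and let $\Pre{n}$ be the category of simplicial objects $X$ in $\Pre{n-1}$ with $X_0$ discrete. It contains $\ta{n}$ and is closed under limits of $n$-fold simplicial sets. Write $\pt X=X_{0,\dots,0}$ for the set of \emph{points} of $X$. For $n\ge1$ we regard a simplicial set as an object of $\Pre{n}$ that is constant in all directions but the first. A \emph{path} in $X$ is a map $E\to X$.

For a simplicial object $Z$ in $\Pre{n-1}$ and a simplicial set $K$, put $Z[K]=\lim_{\Delta[k]\to K}Z_k$. For a map $f:Z\to Z'$ and an inclusion $K\subset L$, let
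\[
f[K,L]:\ Z[L]\longrightarrow Z[K]\times_{Z'[K]}Z'[L]
\]
be the induced map. Call $K\subset L$ \emph{wide} if $K_0=L_0$. The wide inclusions form the saturated class generated by $\partial\Delta[k]\subset\Delta[k]$ for $k\ge1$.

The inclusion of $\Pre{n}$ into the simplicial objects in $\Pre{n-1}$ has a right adjoint $\delta$, given by
\[
(\delta Z)_k=Z_k\times_{Z_0^{k+1}}(\pt Z)^{k+1}.
\]
More generally, $(\delta Z)[K]$ is the base change of $Z[K]$ along $(\pt Z)^{K_0}\to Z_0^{K_0}$. Consequently
\begin{equation}\label{delta}
(\delta f)[K,L]\ \text{ is a pullback of }\ f[K,L]\ \text{ whenever $K\subset L$ is wide.}
\end{equation}
For $X\in\Pre{n}$, put $X^K=\delta\big([k]\mapsto X[K\times\Delta[k]]\big)$. Maps $A\to X^K$ in $\Pre{n}$ correspond to maps $A\times K\to X$. We write $e_0,e_1:X^E\to X$ for the two evaluations.

\begin{definition}
Every map in $\Pre{0}$ is a \emph{fibration}, and the \emph{trivial fibrations} are the bijections. Let $f$ be a map in $\Pre{n}$, $n\ge1$.
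\begin{itemize}
\item[a)] $f$ is a \emph{trivial fibration} if it is surjective on points and $f[K,L]$ is a trivial fibration for all wide $K\subset L$.
\item[b)] $f$ is a \emph{fibration} if it has the right lifting property with respect to $\{0\}\subset E$, and $f[K,L]$ is a fibration for all wide $K\subset L$ and a trivial fibration for all inner anodyne $K\subset L$.
\end{itemize}
An object $X$ is \emph{fibrant} if $X\to *$ is a fibration.
\end{definition}

\begin{remark}\label{closure}
Let $\boxtimes$ denote the external product. Lifting $A\to B$ against $f[K,L]$ is the same as lifting $L\boxtimes A\sqcup_{K\boxtimes A}K\boxtimes B\to L\boxtimes B$ against $f$. By induction, both classes are therefore defined by right lifting properties in $n$-fold simplicial sets. So they are closed under composites, pullbacks, products and limits of towers. For the same reason, given any map $f$ of simplicial objects in $\Pre{n-1}$, the inclusions for which $f[K,L]$ is a fibration form a saturated class, and likewise for trivial fibrations. In particular it suffices to test boundaries and inner horns.

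By induction, every map of discrete objects is a fibration. Hence summands of fibrant objects are fibrant, and so are their fibre products over sets.
\end{remark}

\subsection{Properties of fibrant objects}

\begin{proposition}\label{fib}
Let $X$ and $Y$ be fibrant objects of $\Pre{n}$, $n\ge1$.
\begin{itemize}
\item[a)] $X\in\ta{n}$, and every trivial fibration $X\to Y$ is an equivalence.
\item[b)] $X^L\to X^K$ is a fibration for all $K\subset L$, and $e_0,e_1:X^E\to X$ are trivial fibrations.
\item[c)] Points of $X$ with the same class in $\pi X$ are joined by a path.
\item[d)] A fibration $f:X\to Y$ that is an equivalence is a trivial fibration.
\end{itemize}
\end{proposition}

\begin{proof}
We use induction on $n$, noting that a) and d) hold trivially in $\Pre{0}$.

a) Each $X[K]$ is fibrant, since $X[K]\to X_0^{K_0}$ is a fibration. So $X[K]\in\ta{n-1}$. By Lemma~\ref{horns}\,a) the Segal maps are trivial fibrations, hence equivalences. If $f:X\to Y$ is a trivial fibration, so is $f(a,b)$, being a pullback of $f[\partial\Delta[1],\Delta[1]]$. So $f(a,b)$ is an equivalence, and Lemma~\ref{basic}\,a) applies.

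b) Let $g$ be the map $X^L\to X^K$ and let $M\subset N$ be wide. By \eqref{delta}, $g[M,N]$ is a pullback of the fibration
\[
X[L\times N]\longrightarrow X[L\times M\cup K\times N].
\]
This is a trivial fibration when $M\subset N$ is inner anodyne, by (J1). It is also one when $K\subset L$ is an endpoint of $E$ and $M\subset N$ is a boundary, by Lemma~\ref{horns}\,b). Since constant paths exist, $e_0$ and $e_1$ are trivial fibrations.

It remains to lift paths along $g$. Trivial fibrations are surjective on points, so the simplicial set $UX:[k]\mapsto\pt X_k$ is a quasi-category. We must extend a map $L\times\{0\}\cup K\times E\to UX$ over $L\times E$. Use constant paths at the vertices outside $K$, and then apply Lemma~\ref{horns}\,b) to the remaining simplices.

c) Let $u:a\to b$ and $v:b\to a$ be edges of $UX$ whose classes in $hX$ are mutually inverse. Fill the horn $(u,v)$ to a point $\sigma$ of $X_2$. Its third edge $w$ has the same class in $\pi X(a,a)$ as the degenerate edge $1_a$. If $n=1$, then $w=1_a$. If $n\ge2$, there is by induction a path from $w$ to $1_a$ in $X(a,a)$. With the constant paths at $u$ and $v$ it gives a path in $X[\partial\Delta[2]]$, which lifts to a path in $X_2$ starting at $\sigma$. In either case $UX$ has a $2$-simplex with edges $u$, $v$, $1_a$. The same holds with $u$ and $v$ exchanged, so (J2) applies to $u$.

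d) By c) and path lifting, $f$ is surjective on points. We show by induction on $k\ge1$ that the first of the maps
\[
X_k\longrightarrow X[\partial\Delta[k]]\times_{Y[\partial\Delta[k]]}Y_k\longrightarrow X_0^{k+1}\times_{Y_0^{k+1}}Y_k
\]
is a trivial fibration. All three objects are fibrant, as each has a fibration to some $X[K]$. The second map is a pullback of $f[\Delta[k]_0,\partial\Delta[k]]$. This is a trivial fibration by the induction on $k$, so the second map is an equivalence. The composite is the coproduct of the equivalences $X(\ua)\to Y(f\ua)$. Thus the first map is both a fibration and an equivalence, and d) in dimension $n-1$ applies.
\end{proof}

Two maps $A\to X$ are \emph{homotopic} if they equal $e_0H$ and $e_1H$ for some $H:A\to X^E$.

\begin{corollary}\label{tools}
Let $n\ge1$.
\begin{itemize}
\item[a)] A map between fibrant objects of $\Pre{n}$ that is homotopic to an equivalence is an equivalence.
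\item[b)] Let $g:Z\to C$ be a fibration between fibrant objects of $\Pre{n}$, and suppose that $C\to *$ is an equivalence. Then the fibre $F$ of $g$ at any point $c$ is fibrant, and $F\to Z$ is an equivalence.
\item[c)] If $X\in\ta{n}$ and $X_k\to X[\partial\Delta[k]]$ is a fibration for all $k\ge1$, then $X$ is fibrant.
\end{itemize}
\end{corollary}

\begin{proof}
We use Lemma~\ref{basic}\,b) and Proposition~\ref{fib} throughout.

a) As $e_0$ and $e_1$ are equivalences, each of $e_0H$ and $e_1H$ is an equivalence if and only if $H$ is.

b) The map $(e_0,ge_1):Z^E\to Z\times Z\to Z\times C$ is a fibration. It is an equivalence because $e_0$ and the projection $Z\times C\to Z$ are, so it is a trivial fibration. Let $F'$ be the preimage of $Z\times\{c\}$. Then $F$ and $F'$ are fibrant, and $e_0:F'\to Z$ and $e_1:F'\to F$ are pullbacks of trivial fibrations. The constant path map $s:F\to F'$ has $e_1s=1$, so it is an equivalence. Hence so is the inclusion $e_0s$.

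c) By Remark~\ref{closure}, $X[L]\to X[K]$ is a fibration for wide $K\subset L$, and so every $X[K]$ is fibrant. For $0<i<k$, consider
\[
X_k\longrightarrow X[\Lambda^i[k]]\longrightarrow X_i\times_{X_0}X_{k-i}.
\]
We show by induction on $k$ that the first map is a trivial fibration. The second is one by Lemma~\ref{horns}\,a) and the inductive hypothesis. The composite is an equivalence by the Segal condition. So the first map is a fibration and an equivalence, as required.
\end{proof}

\section{The discretization functor}\label{disc}

In this section we construct $\Disc_n$ on the whole of $\W{n}$.

\subsection{The idea of the functor $\Disc_n$}
By induction we may assume that each $X_k$ is fibrant, so that only $X_0$ remains to be made discrete. The functor $\delta$ does this by keeping the cells whose vertices are points of $X_0$. On its own it loses information, since a given arrow need not have a representative between two given points. We therefore first enlarge $X$ to an object $RX$, whose arrows are arrows of $X$ with a path in $X_0$ attached at each end, and then apply $\delta$.

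\begin{remark}\label{gap}
In \cite{P1}, $X_0$ is instead replaced by $X_0^d$. The new faces are $\gamma d_i$, the new degeneracy is $s_0\gamma'$ for a section $\gamma'$ of $\gamma$, and all other operators are unchanged. The identity $d_0s_1=s_0d_0$ on $X_1$ then requires $s_0d_0=s_0\gamma'\gamma d_0$. As $s_0$ is monic and $d_0$ is epic, this forces $\gamma'\gamma=1$. So that formula defines a simplicial object only when $X_0$ is already discrete.
\end{remark}

\subsection{The functor $R$}
Let $B^k$ be the bisimplicial set whose $(j,s)$-simplices are the tuples
\[
(\alpha;T_0,\dots,T_s),\qquad \alpha:[j]\to[k]\text{ in }\Delta,\qquad \operatorname{im}\alpha\subset T_t\subset[k]\ \text{ for all }t .
\]
The operators in the first direction act on $\alpha$, and those in the second delete and repeat the sets $T_t$. Taking direct images makes $B^\bullet$ a cosimplicial object, with $B^0=*$.

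Let $n\ge2$ and let $X$ be a simplicial object in $\Pre{n-1}$. For a bisimplicial set $B$, form the end
\[
\{B,X\}=\int_{[j]\in\Delta}X_j^{\,B_j}\ \in\Pre{n-1}.
\]
A map $A\to\{B,X\}$ is a family of maps $A\times B_j\to X_j$ natural in $[j]$. So $\{-,X\}$ turns colimits into limits, and $\{\Delta[j]\boxtimes K,X\}=X_j^K$. Define
\[
(RX)_k=\{B^k,X\}.
\]
Then $(RX)_0=X_0$, and forgetting the sets $T_t$ gives a natural map $i:X\to RX$.

\begin{lemma}\label{R}
Suppose that every $X_k$ is fibrant.
\begin{itemize}
\item[a)] $(RX)_k\to(RX)[\partial\Delta[k]]$ is a fibration for $k\ge1$. Hence $(RX)_k\to X_0^{k+1}$ is a fibration and $(RX)_k$ is fibrant.
\item[b)] There are maps $r_k:(RX)_k\to X_k$, natural in $X$, such that $r_ki_k=1$ and $i_kr_k$ is homotopic to $1$. Both $i_k$ and $r_k$ are equivalences.
\end{itemize}
\end{lemma}

\begin{proof}
a) A simplex of $B^k$ comes from a face of $[k]$ exactly when that face contains $\bigcup T_t$. So $(RX)[\partial\Delta[k]]=\{\partial B^k,X\}$, where $\partial B^k\subset B^k$ is defined by $\bigcup T_t\ne[k]$.

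Consider the sequences $(T_0,\dots,T_s)$ with distinct consecutive terms, union $[k]$ and nonempty intersection $I$. We obtain $B^k$ from $\partial B^k$ by attaching one copy of $\Delta[j]\boxtimes\Delta[s]$ along $\Delta[j]\boxtimes\partial\Delta[s]$ for each such sequence, in order of increasing $s$; here $[j]\cong I$. So our map is the limit of a tower of pullbacks of maps $X_j^{\Delta[s]}\to X_j^{\partial\Delta[s]}$. These are fibrations by Proposition~\ref{fib}\,b). The remaining claims follow from Remark~\ref{closure}.

b) Let $r_k$ be restriction to the copy of $\Delta[k]\boxtimes\Delta[0]$ on which every $T_t$ equals $[k]$. Then $r_ki_k=1$. Given a simplex $(\epsilon_0,\dots,\epsilon_s)$ of $E$, replace $T_t$ by $[k]$ whenever $\epsilon_t=0$. This defines maps $B^k_j\times E\to B^k_j$ natural in $[j]$, and so a homotopy $(RX)_k\to(RX)_k^E$ from $i_kr_k$ to $1$. By Corollary~\ref{tools}\,a), $i_kr_k$ is an equivalence. By Lemma~\ref{basic}\,b), so is its retract $i_k$, and then so is $r_k$.
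\end{proof}

\begin{proposition}\label{step}
Let $n\ge2$ and let $X\in\W{n}$ have every $X_k$ fibrant. Then $RX\in\W{n}$, the object $\delta RX$ is fibrant, and the natural maps
\[
X\xrightarrow{\ i\ }RX\longleftarrow\delta RX
\]
are equivalences. Both $R$ and $\delta R$ preserve equivalences between such objects.
\end{proposition}

\begin{proof}
Let $\hat\mu_k$ be the induced Segal map of $RX$; its source and target are fibrant. The map $\hat\mu_ki_k$ is an equivalence, being the induced Segal map of $X$ followed by $i_1\times_{X_0^d}\dots\times_{X_0^d}i_1$. So $\hat\mu_k$ is homotopic to the equivalence $\hat\mu_ki_kr_k$, and is itself an equivalence. Thus $RX\in\W{n}$, and $i$ is an equivalence by Lemma~\ref{level}.

Let $x_0,\dots,x_k$ be points of $X_0$, with classes $a_0,\dots,a_k$ in $X_0^d$. Then $(\delta RX)(x_0,\dots,x_k)$ is a fibre of the fibration
\[
(RX)(a_0,\dots,a_k)\longrightarrow X(a_0)\times\dots\times X(a_k).
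\]
The base maps to the point by an equivalence, by Lemma~\ref{basic}\,c). By Corollary~\ref{tools}\,b), the fibre lies in $\ta{n-1}$ and its inclusion is an equivalence. Comparing the maps \eqref{segal} for $\delta RX$ and $RX$ now shows that $\delta RX\in\ta{n}$. As $\pt X\to X_0^d$ is surjective, $\delta RX\to RX$ is an equivalence. By Lemma~\ref{R}\,a), \eqref{delta} and Corollary~\ref{tools}\,c), $\delta RX$ is fibrant.

Finally, let $f:X\to Y$ be an equivalence between such objects. Homotopic maps into a discrete object are equal, so $r_1$ commutes with the maps to $X_0^d\times X_0^d$. It therefore restricts to equivalences $(RX)(a,b)\to X(a,b)$, natural in $X$. By Lemma~\ref{basic}\,b), each $(Rf)(a,b)$ is an equivalence. Also $\pi Rf\cong\pi f$. So $Rf$ is an equivalence, and then so is $\delta Rf$.
\end{proof}

\subsection{The formal construction of $\Disc_n$}
For a functor $F$ on $\W{n-1}$, write $\overline{F}X$ for the simplicial object $[k]\mapsto FX_k$. We define
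\[
\Disc_1=\mathrm{Id},\qquad \Disc_n=\delta\circ R\circ\overline{\Disc}_{n-1}.
\]
Call an endofunctor of $\W{n}$ \emph{admissible} if it fixes discrete objects up to natural isomorphism, and preserves pullbacks over discrete objects, equivalences, Tamsamani $n$-categories and groupoidal objects.

\begin{theorem}\label{Disc}
The functor $\Disc_n$ sends $\W{n}$ to fibrant objects, and hence to $\ta{n}$. There are admissible functors $\mathrm{Id}=F_0,F_1,\dots,F_{2n-2}=\Disc_n$ and natural equivalences
\[
F_0\longrightarrow F_1\longleftarrow F_2\longrightarrow\cdots\longleftarrow F_{2n-2}.
\]
\end{theorem}

\begin{proof}
Every category is fibrant in $\Pre{1}$, which settles $n=1$. Let $n\ge2$, and let $F$ be any functor in the zig-zag for $n-1$.

For $X\in\W{n}$, the map $F\gamma:FX_0\to X_0^d$ is an equivalence. So $FX_0$ is thin, and $F\gamma$ identifies $\pi FX_0$ with $X_0^d$. Since $F$ preserves pullbacks over sets, $(\overline{F}X)(\ua)=F(X(\ua))$ and the induced Segal maps of $\overline{F}X$ are the $F\hat\mu_k$. Thus $\overline{F}X\in\W{n}$.

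By Lemma~\ref{level}, applying the zig-zag levelwise gives natural equivalences joining $X$ to $\overline{\Disc}_{n-1}X$, and natural isomorphisms $h\overline{F}X\cong hX$. With Lemma~\ref{basic}\,a), these isomorphisms show that $\overline{F}$ preserves equivalences and groupoidal objects. The other admissibility conditions hold levelwise.

The components of $Y=\overline{\Disc}_{n-1}X$ are fibrant. Proposition~\ref{step} therefore extends the zig-zag by
\[
Y\longrightarrow RY\longleftarrow\delta RY=\Disc_nX ,
\]
and shows that $\Disc_nX$ is fibrant and that the two new functors preserve equivalences. Both $R$ and $\delta$ preserve limits. They fix discrete objects, because $\{B,S\}=S^{\pi_0B}$ for a set $S$ and each $B^k$ is connected. If $X\in\ta{n}$, then $Y_0$ is discrete, so $RY=\delta RY\in\ta{n}$. If $X$ is groupoidal, so are $Y$ and $hRY\cong hY$. Lemma~\ref{basic}\,d), applied to the maps $r_k$ and then to $\delta RY\to RY$, shows that $RY$ and $\delta RY$ are groupoidal. So the two new functors are admissible.
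\end{proof}

\section{The comparison and the homotopy hypothesis}\label{final}

In this section we assemble the main results. Theorem~\ref{A} is the restriction of Theorem~\ref{Q} to $\tawg{n}$. By Lemma~\ref{basic}\,b) and d), the functor $Q_n$ preserves equivalences and groupoidal objects.

\subsection{The comparison result}

\begin{proof}[Proof of Theorem~\ref{B}]
In view of Theorem~\ref{Disc}, we need only move the zig-zag into $\tawg{n}$. Applying $Q_n$ gives natural equivalences
\[
X\longleftarrow Q_nF_0X\longrightarrow Q_nF_1X\longleftarrow\cdots\longleftarrow Q_nF_{2n-2}X\longrightarrow\Disc_nX ,
\]
and every term lies in $\catwg{n}$ or in $\ta{n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Both $Q_n$ and $\Disc_n$ preserve equivalences, so they descend to the localizations. Consider the functors induced by the inclusions,
\[
\catwg{n}\loc\ \longrightarrow\ \W{n}\loc\ \longleftarrow\ \ta{n}\loc .
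\]
The natural equivalence $Q_nX\to X$ lies in $\catwg{n}$ whenever $X$ does. So the left functor is an equivalence of categories, with inverse $Q_n$. The zig-zag of Theorem~\ref{Disc} lies in $\ta{n}$ whenever $X$ does. So the right functor is an equivalence of categories, with inverse $\Disc_n$. Composing these equivalences proves the theorem.
\end{proof}

\begin{remark}
Theorem~\ref{C} holds for any functor $Q'$ as in Theorem~\ref{A}, in particular for the rigidification of \cite{P1}. Indeed, $Q'$ preserves equivalences by Lemma~\ref{basic}\,b), and $Q'X\leftarrow Q_nQ'X\to Q_nX$ are natural equivalences in $\catwg{n}$.
\end{remark}

\subsection{The groupoidal case}

\begin{proof}[Proof of Theorem~\ref{D}]
All the functors in the proof of Theorem~\ref{C} preserve groupoidal objects. The same proof therefore identifies the localizations of the groupoidal parts of $\catwg{n}$ and of $\ta{n}$. The groupoidal objects of $\ta{n}$ are Tamsamani's $n$-groupoids. By Tamsamani's theorem \cite{Ta}, geometric realization induces an equivalence from their localization at the $n$-equivalences to the homotopy category of $n$-types.
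\end{proof}

\end{document}
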